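\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}

\title[A horizontal Sato--Tate law]{A Horizontal Sato--Tate Law for Long Word Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting distribution of the long word Kloosterman sum on $\SL_r$, for every $r\ge3$, when the characters are fixed and the moduli run over all integers up to $X$. The nonzero sums are positive half of the time, their logarithms obey a central limit theorem, and the angles at the largest prime factors of the moduli follow independent Sato--Tate laws. The main case is $\SL_3$. There the sum is essentially a product of two classical Kloosterman sums, each having the modulus of the other as its argument, and we prove that these two factors are asymptotically independent.
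\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}

The long word Kloosterman sum on $\SL_r$ with modulus $\vec c=(c_1,\dots,c_{r-1})$ is
\begin{equation}\label{eq:def}
 S(\vec c)=S_{w_0}(\vec m,\vec n;\vec c)=\sum_{u_Lw_0t(\vec c)u_R\,\in\,\U(\Z)\backslash\SL_r(\Z)/\U(\Z)}\psi_{\vec m}(u_L)\psi_{\vec n}(u_R),
\end{equation}
with the notation recalled in Section \ref{sec:notation}. It is a real number. We fix $\vec m,\vec n\in\Z^{r-1}$ with nonzero entries and study $S(\vec c)$ as $\vec c$ varies.

For $r=3$, K{\i}ral and Nakasuji \cite{KN} expressed $S(\vec c)$ as a sum of products of two classical Kloosterman sums. For coprime moduli there is one term,
\begin{equation}\label{eq:product}
 S(c_1,c_2)=S(n_1,m_2c_2;c_1)\,S(m_1,n_2c_1;c_2).
\end{equation}
For any $r$, a prime $p\mid c_i$ with $p^2\nmid c_1\cdots c_{r-1}$ and $p\nmid m_{r-i}n_i$ contributes to $S(\vec c)$ the factor
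\begin{equation}\label{eq:angle}
 S\big(1,m_{r-i}n_i\,c_{i-1}c_{i+1}\overline{(c_i/p)}^{\,2};p\big)=2\sqrt p\,\cos\theta_p(\vec c),\qquad\theta_p(\vec c)\in[0,\pi].
\end{equation}
Here $c_0=c_r=1$. Let $\theta_{i,j}(\vec c)$ be this angle at the $j$th largest prime factor of $c_i$. It is defined for all $\vec c$ outside a set of density zero. Put
\[
 d\mu=\frac2\pi\sin^2\theta\,d\theta,\qquad V=\frac{\pi^2}{12}+\frac12,\qquad\mathcal L=(r-1)\log\log X.
\]

\begin{theorem}\label{thm:main}
Let $r\ge3$ and $k\ge1$. The set $\mathcal N=\{\vec c:S(\vec c)\ne0\}$ has a positive density. Choose $\vec c$ uniformly at random from $\mathcal N\cap[1,X]^{r-1}$. As $X\to\infty$, the random variables
\[
 \sgn S(\vec c),\qquad
 \frac1{\sqrt{V\mathcal L}}\Big(\log\frac{|S(\vec c)|}{\sqrt{c_1\cdots c_{r-1}}}+\frac{\mathcal L}2\Big),\qquad
 \theta_{i,j}(\vec c)\quad(1\le i<r,\ 1\le j\le k)
\]
converge jointly in law to independent random variables. The first is uniform on $\{\pm1\}$, the second is a standard Gaussian, and each of the others has law $\mu$.

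The same holds with $\mathcal N$ replaced by the set where $c_1\cdots c_{r-1}$ is squarefree, or by the intersection of either set with a residue class, if that intersection has positive density.
\end{theorem}

In particular a typical nonzero $\SL_3$ Kloosterman sum has size $\sqrt{c_1c_2}\,(\log X)^{-1+o(1)}$.

For $r=3$ the theorem rests on Theorem \ref{thm:independence}, which shows that there is no reciprocity law between the two factors of \eqref{eq:product}, even a statistical one. For signs this has the following concrete form.

\begin{corollary}\label{cor:signs}
Let $r=3$.
\begin{enumerate}
\item Among the pairs with $c_1c_2$ squarefree, each of the four sign patterns of the two factors in \eqref{eq:product} has relative density $1/4$.
\item For every multiplicative function $\alpha$ with $|\alpha|\le1$,
\[
 \sum_{c_2\le X}\Big|\sum_{c_1\le X}\alpha(c_1)\sgn S(c_1,c_2)\Big|=o(X^2).
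\]
\end{enumerate}
\end{corollary}

\subsection{The historical background and the previous literature}

Katz \cite{Katz} proved that the angles of $S(1,a;p)$ equidistribute for $\mu$ when $a$ varies modulo $p$ and $p\to\infty$. This is the \emph{vertical} Sato--Tate law. His \emph{horizontal} conjecture, in which $a$ is fixed and $p$ varies, is open.

Composite moduli are more accessible, since the Chinese remainder theorem turns part of the modulus into a vertical variable. Hooley \cite{Hooley}, Fouvry and Michel \cite{FM03}, and Kowalski and Soundararajan \cite{KS} used this to bound averages of absolute values. Michel \cite{Michel} used it to find large values at products of two primes, and Fouvry and Michel \cite{FM07} proved that $S(1,1;c)$ changes sign on integers with at most $23$ prime factors. That number has been lowered many times, see \cite{Matomaki,Xi,XiaoLi}, and recently to three \cite{LiZhong}. The equidistribution results in these works treat one of the angles separately from the rest. The sign of $S(1,1;c)$ depends on all the angles at once, and to our knowledge the analogue of Theorem \ref{thm:main} for $r=2$ is open.

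The sums \eqref{eq:def} were introduced in \cite{BFG,Friedberg,Stevens}, where their multiplicativity and the first upper bounds were proved. Power savings in all ranks are due to Blomer and Man \cite{BM}. The product formula for pairwise coprime moduli in all ranks is written out in \cite{Bh}. As for varying moduli, Buttcane \cite{Buttcane} proved cancellation in smooth sums of $\SL_3$ Kloosterman sums by the Kuznetsov formula. That formula is linear in $S(\vec c)$, so it does not give the distribution of signs or sizes. We are not aware of an earlier horizontal limit law for these sums.

\subsection{Method of proof}

Each factor of \eqref{eq:product} is separately governed by the vertical law. The difficulty is their independence. It does not follow from equidistribution of the factors, as the pairs $\big(\frac{c_2}{c_1}\big),\big(\frac{c_1}{c_2}\big)$ and $e(\overline{c_2}/c_1),e(\overline{c_1}/c_2)$ show.

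We have to estimate sums $\sum f_{c_1}(c_2)g_{c_2}(c_1)$. Write $c_1=as$ and $c_2=b\ell$ with $s$ and $\ell$ small. By \eqref{eq:angle}, for fixed $\ell$ the first factor depends essentially on $a$ and $b\bar s^2\bmod a$. We remove it by Cauchy's inequality and pass to the complementary divisor, as Duke, Friedlander and Iwaniec do in \cite{DFI}. This gives the equation $b_1s_2^2-b_2s_1^2=da$, and the remaining factors become
\[
 g_{b_1\ell}(-b_2s_1^3/d)\,\overline{g_{b_2\ell}(b_1s_2^3/d)}.
\]
The second of these does not involve $s_1$, so it can be removed in turn. On average, less than one value of $s_1$ is compatible with given $d,s_2,b_1,b_2$. However, the equation forces $b_1b_2$ to be a square modulo the primes dividing $d$ but not $s_2$. This concentrates the solutions and gains a small power of $\log s$.

The gain is useful only if $s^2/\ell$ is also a small power of $\log s$. We therefore show that almost all pairs $(c_1,c_2)$ have many pairs of divisors with this property. Here we follow the plan of Maier and Tenenbaum \cite{MT}; see Raouj \cite{Raouj} for close divisors of two integers. We replace their second moment by a fractional moment, a device familiar from branching random walks.

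For $r\ge4$ simpler arguments suffice: a bilinear estimate of the kind used in \cite{Michel}, and the $q$-analogue of van der Corput's method \cite{HB}.

\subsection{Discussion}

K{\i}ral and Nakasuji hoped that an explicit form of the long word sum would be used for more than upper bounds. Our argument depends on that form, and in particular on the two different exponents with which the moduli enter \eqref{eq:angle}. It uses no automorphic forms.

The method has limits. It needs small prime factors, so it says nothing about the sums $S(p_1,p_2)$ with both moduli prime, and it does not treat $r=2$. We give no rate of convergence, and we do not obtain asymptotics for moments of $|S(\vec c)|$.

\section{Notation and Background}\label{sec:notation}

We use the conventions of \cite{KN}. The group of upper triangular unipotent matrices is $\U$, and $\psi_{\vec n}(u)=e(n_1u_{1,2}+\dots+n_{r-1}u_{r-1,r})$. The matrix $w_0$ is antidiagonal with entries $1,-1,1,\dots$ starting from the lower left corner, and $t(\vec c)=\diag(t_1,\dots,t_r)$ with $t_j=c_j/c_{j-1}$. Moduli are positive integers, and densities are taken along the cubes $[1,X]^{r-1}$. We write $\mu(\phi)=\int\phi\,d\mu$, and define $\vartheta_p(x)\in[0,\pi]$ by $S(1,x;p)=2\sqrt p\cos\vartheta_p(x)$.

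Let $Y$ be a large parameter. An integer is \emph{smooth} if all its prime factors are at most $Y$. We write $c=c^\flat c^\sharp$, where $c^\flat$ is the largest smooth divisor of $c$. A rational number with smooth denominator has a well defined residue modulo $c^\sharp$. With $\eta=1/50$ put
\begin{equation}\label{eq:xi}
 \xi(c)=\sum_{p\mid c^\sharp}p^{-\eta},\qquad\text{so that}\qquad\sum_{c\le N}\xi(c)\ll NY^{-\eta}.
\end{equation}

A \emph{weight} is a function of one or more integer variables that is bounded by $1$ and periodic modulo a smooth integer $W$. A \emph{family} is a sequence of functions $f_c:\Z/c^\sharp\Z\to\C$, for $c\ge1$, with $|f_c|\le2$. We call it \emph{twisted} if
\begin{equation}\label{eq:twisted}
 f_{cs}(x)=f_c(x/s^2)\qquad\text{for all smooth }s.
\end{equation}
We call a family $g$ \emph{uniform} if
\begin{equation}\label{eq:uniform}
 \Big|\sum_{x\in I}g_c(\gamma x)\overline{g_c(\gamma'x)}\Big|\le4\xi(c)|I|+C_0c^{1-\eta/2}
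\end{equation}
for every finite arithmetic progression $I$ with smooth difference, and for all affine maps $\gamma,\gamma'$ of $\Z/c^\sharp\Z$ that are invertible and distinct modulo each prime $p\mid c^\sharp$. Here $C_0$ is an absolute constant, fixed in Lemma \ref{lem:uniform}.

The symbol $o(\cdot)$ refers to $X\to\infty$ with the other parameters, including $Y$ and $W$, held fixed. It is uniform in the families and weights, which may therefore depend on $X$.

We use the standard bound \cite[Theorem 01]{HT}
\begin{equation}\label{eq:HR}
 \sum_{n\le x}h(n)\ll x\exp\Big(-\sum_{p\le x}\frac{1-h(p)}p\Big)
\end{equation}
for multiplicative functions $0\le h\le1$.

\section{Local factors of the long word sum}

\subsection{The factorization}

The next lemma is essentially contained in \cite{Friedberg,Stevens}. We give the proof in our normalization.

\begin{lemma}\label{lem:factor}
We have $S(\vec c)=\prod_pS_p(\vec c)$, where $S_p$ is a real, locally constant function on $(\Z_p\setminus\{0\})^{r-1}$. If $p\nmid c_1\cdots c_{r-1}$ then $S_p(\vec c)=1$. If $p\mid c_i$ and $p^2\nmid c_1\cdots c_{r-1}$ then
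\[
 S_p(\vec c)=S\big(n_i,m_{r-i}c_{i-1}c_{i+1}\overline{(c_i/p)}^{\,2};p\big)\ne0.
\]
\end{lemma}

\begin{proof}
Define $S_p$ by \eqref{eq:def} with $\Z_p$ in place of $\Z$, applying $e(\cdot)$ to $p$-adic fractional parts. The factors $u_L,u_R$ of a matrix in the big cell are unique. The set $\U(\Z)\backslash\U(\Q)$ is the restricted product of the sets $\U(\Z_p)\backslash\U(\Q_p)$, and likewise for cosets on the other side. This gives the product formula.

Let $A=u_Lw_0t(\vec c)u_R\in\SL_r(\Z_p)$ and $\epsilon=\diag(1,-1,1,\dots)$. The map $A\mapsto(-1)^{r-1}\epsilon A\epsilon$ preserves $\vec c$ and negates the superdiagonals of $u_L$ and $u_R$, so $S_p$ is real. If $\vec c'$ is close to $\vec c$, then $t(\vec c')=t(\vec c)\tau$ with $\tau$ close to the identity, and $A\mapsto A\tau$ replaces $u_R$ by $\tau^{-1}u_R\tau$. The $j$th superdiagonal entry of $u_R$ is a minor of $A$ divided by $c_j$. Hence $\psi_{\vec n}(u_R)$ is unchanged, and $S_p$ is locally constant.

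Multiplying by $\U(\Z_p)$, we may clear the entries above and to the right of any invertible pivot block, beginning in the lower left corner. If every $c_j$ is a unit, this reduces $A$ to $w_0t(\vec c)$. In the last case of the lemma, $t_it_{i+1}$ and the other $t_j$ are units. So $A$ reduces to a matrix that agrees with $w_0t(\vec c)$ except in rows $r-i,r-i+1$ and columns $i,i+1$, where it is
\[
 \pm\begin{pmatrix}1&x\\&1\end{pmatrix}\begin{pmatrix}&-t_{i+1}\\t_i&\end{pmatrix}\begin{pmatrix}1&y\\&1\end{pmatrix}
 =\pm\begin{pmatrix}xt_i&xyt_i-t_{i+1}\\t_i&yt_i\end{pmatrix}.
\]
This is integral exactly when $x=a/p$ and $y=b/p$ with $a,b\in\Z_p$ and $ab\equiv p^2t_{i+1}/t_i\pmod p$. The double coset corresponds to $(a,b)\bmod p$, and its term is $e((m_{r-i}a+n_ib)/p)$. This proves the formula. A sum of $p-1$ roots of unity of order dividing $p$ is congruent to $-1$ modulo $1-e(1/p)$, so it is not zero.
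\end{proof}

\subsection{Vertical estimates}

For $\Lambda\ge1$ let $\Phi_\Lambda$ be the set of functions $\phi:[0,\pi]\to\C$ with $|\phi|\le1$ that are differentiable away from $\pi/2$ and satisfy $|\phi'(\theta)|\le\Lambda/|\cos\theta|$ there. It contains the constant $1$ and the function $\sgn\cos\theta$.

\begin{lemma}\label{lem:vertical}
Let $p$ be large in terms of $\Lambda$, let $\phi_1,\phi_2\in\Phi_\Lambda$, and let $\gamma\ne\gamma'$ be invertible affine maps of $\F_p$. Then for every $h$,
\[
 \Big|\frac1p\sum_{x\in\F_p}\phi_1(\vartheta_p(\gamma x))\phi_2(\vartheta_p(\gamma'x))e\Big(\frac{hx}p\Big)-\mu(\phi_1)\mu(\phi_2)1_{p\mid h}\Big|\le p^{-\eta}.
\]
\end{lemma}

\begin{proof}
Let $\chi_j(\theta)=\sin((j+1)\theta)/\sin\theta$. Unless $j=k=0$ and $p\mid h$, we have the known bound (compare \cite[Lemma 2.1]{FMRS})
\begin{equation}\label{eq:deligne}
 \sum_{x\in\F_p}\chi_j(\vartheta_p(\gamma x))\chi_k(\vartheta_p(\gamma'x))e(hx/p)\ll(j+1)(k+1)\sqrt p.
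\end{equation}
Indeed, the Kloosterman sheaf $\mathcal K$ has geometric monodromy group $\SL_2$, is tame at $0$, and has slopes $1/2$ at $\infty$ \cite{Katz}. The sheaf $\gamma^*\mathcal K\oplus\gamma'^*\mathcal K$ has geometric monodromy group $\SL_2\times\SL_2$ \cite[\S\S2--3]{FKM}. So $\Sym^j\gamma^*\mathcal K\otimes\Sym^k\gamma'^*\mathcal K$, twisted by $e(hx/p)$, is geometrically irreducible and nontrivial. It has at most two finite singularities, both tame, and slopes at most $1$ at $\infty$. Its Euler characteristic is thus at most twice its rank in absolute value, and Deligne's theorem \cite{Deligne} gives \eqref{eq:deligne}.

Put $n=\lfloor p^{1/10}\rfloor$ and $I=\{\theta:|\theta-\pi/2|\le2n^{-1/4}\}$. Extend $\phi_i$ to an even $2\pi$-periodic function, and let $P_i$ be its Fej\'er mean of order $n$. Then $|P_i|\le1$. The Fej\'er kernel has mass $O(n^{-1/2})$ outside $[-n^{-1/2},n^{-1/2}]$, so $\phi_i-P_i\ll_\Lambda n^{-1/4}$ on $[0,\pi]\setminus I$. We have $P_i=\sum_{j\le n}a_{i,j}\chi_j$ with $|a_{i,j}|\le1$ and $a_{i,0}=\mu(\phi_i)+O_\Lambda(n^{-1/4})$.

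Apply \eqref{eq:deligne} with $k=h=0$ to the Fej\'er mean of the indicator function of the interval concentric with $I$ and twice as long. This shows that $\vartheta_p(x)\in I$ for $O(pn^{-1/4}+n^2\sqrt p)$ values of $x$. We may now replace $\phi_i$ by $P_i$ and apply \eqref{eq:deligne}. The total error is $O_\Lambda(n^{-1/4}+n^4p^{-1/2})=O_\Lambda(p^{-1/40})$.
\end{proof}

Suppose that $Y$ is large in terms of $\Lambda$, $\vec m$ and $\vec n$. For each $i$, each squarefree $q$ and each prime $p\mid q$, choose $\phi_{i,q,p}\in\Phi_\Lambda$. When $c^\sharp$ is squarefree put
\begin{equation}\label{eq:F}
 F_{i,c}(x)=\prod_{p\mid c^\sharp}\phi_{i,c^\sharp,p}\Big(\vartheta_p\big(m_{r-i}n_i\,x\,\overline{(c/p)}^{\,2}\big)\Big),\qquad
 \mu_{i,c}=\prod_{p\mid c^\sharp}\mu(\phi_{i,c^\sharp,p}).
\end{equation}
Otherwise let both be zero. Put $G_{i,c}=F_{i,c}-\mu_{i,c}$.

\begin{lemma}\label{lem:uniform}
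The family $F_i$ and the family of constants $\mu_i$ are twisted. The family $G_i$ is uniform.
\end{lemma}

\begin{proof}
The first statement is immediate. For the second, we may assume that $q=c^\sharp$ is squarefree. The function $H(x)=G_{i,c}(\gamma x)\overline{G_{i,c}(\gamma'x)}$ is a sum of four products over $p\mid q$, with signs $+,-,-,+$. By the Chinese remainder theorem and Lemma \ref{lem:vertical}, the mean of each product is within $\xi(c)$ of $|\mu_{i,c}|^2$. Its normalized Fourier coefficient at $h$ is at most $(q/(q,h))^{-\eta}$ in absolute value. Completing the sum, we get
\[
 \Big|\sum_{x\in I}H(x)\Big|\le4\xi(c)|I|+O\Big(q^{1-\eta}\sum_{1\le h\le q}\frac{(q,h)^\eta}h\Big),
\]
and the last term is $O(q^{1-\eta/2})$.
\end{proof}

\section{A trilinear estimate}

Fix $0<\delta<1$, a real number $T\ge100$ and a positive integer $\ell\le T^2$. Put $D=T^2/\ell$. Let $\mathcal T\subseteq[T,3T]$ be a set of at most $\rho T$ integers, and let $\mathcal M$ be a fixed periodic set of density at most $\rho$.

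\begin{proposition}\label{prop:trilinear}
Let $Y\ge27T^3/\delta$, let $f$ be twisted and let $g$ be uniform. For $s\in\mathcal T$ let $\lambda_s(a,b)$ be a weight of period $W$ that vanishes unless $a\in\mathcal M$ and $(a,s)=1$. Then
\[
 \Sigma=\sum_{s\in\mathcal T}\ \sum_{\delta X<as\le X}\ \sum_{b\le X/\ell}\lambda_s(a,b)f_{as}(b\ell)g_{b\ell}(as)
\]
satisfies
\[
 \Sigma\ll_\delta\frac{X^2}\ell\rho^{3/2}\Big(\frac1{D^{1/2}}+\frac{D^{1/4}}{(\log T)^{1/8}}\Big)\log\log T+O_{T,\delta}\big(X^2Y^{-\eta/4}\big)+o(X^2).
\]
\end{proposition}

\begin{proof}
Put $M=X/T$, $N=X/\ell$ and $R=27TD/\delta$. Note that $D=TN/M$ and $T\le R\le Y$. We take $X$ large.

\emph{Removing $f$.} By \eqref{eq:twisted}, $f_{as}(b\ell)=f_a(b\ell/s^2)$ depends only on $a$ and on $b\bar s^2\bmod a$. There are $O(\rho M^2)$ pairs consisting of an $a\in\mathcal M\cap[1,M]$ and a class modulo $a$. Cauchy's inequality over these pairs gives
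\begin{equation}\label{eq:cauchy1}
 |\Sigma|^2\ll\rho M^2(|\Sigma_0|+|\Sigma_1|).
\end{equation}
Here $\Sigma_0$ and $\Sigma_1$ are the parts with $d=0$ and $d\ne0$ of the sum
\[
 \sum_{b_1s_2^2-b_2s_1^2=da}\nu\;g_{b_1\ell}(as_1)\overline{g_{b_2\ell}(as_2)},\qquad
 \nu=\lambda_{s_1}(a,b_1)\overline{\lambda_{s_2}(a,b_2)}\,1_{\delta X<as_1,as_2\le X},
\]
in which $s_1,s_2\in\mathcal T$ and $b_1,b_2\le N$. As $a>\delta M/3$, we have $|d|\le R$.

\emph{Counting terms.} Let $z=(s_1,s_2)$. If $d=0$, then $(s_1/z)^2\mid b_1$ and $b_2$ is determined. Therefore
\begin{equation}\label{eq:Sigma0}
 \Sigma_0\ll\rho M\sum_{s_1\in\mathcal T}\sum_{z\mid s_1}\frac Tz\cdot\frac{Nz^2}{T^2}\ll\rho^2MNT\log\log T=\frac{\rho^2T^2N^2}D\log\log T.
\end{equation}
Now let $d\ne0$ and fix $a,s_1,s_2$ with $(a,s_1s_2)=1$. Then $z^2\mid d$, which leaves at most $2R/z^2$ values of $d$. For each of them $b_1$ lies in one class modulo $(s_1/z)^2$ and determines $b_2$. This gives $O(RN/T^2)$ triples $(d,b_1,b_2)$. So the number of terms of $\Sigma_1$ with $\nu\ne0$ is
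\begin{equation}\label{eq:terms}
 \ll\rho^3MNR\ll_\delta\rho^3T^2N^2.
\end{equation}

\emph{Removing one copy of $g$.} We use $v=(d,s_2,b_1,b_2)$ and $s_1$ as the variables in $\Sigma_1$, and put $\nu(v,s_1)=0$ unless $d\mid b_1s_2^2-b_2s_1^2$. The integers $d$ and $\ell$ are smooth, so
\[
 a\equiv-b_2s_1^2/d\pmod{(b_1\ell)^\sharp},\qquad a\equiv b_1s_2^2/d\pmod{(b_2\ell)^\sharp}.
\]
It follows that
\[
 \Sigma_1=\sum_{v\in\mathcal V}\overline{g_{b_2\ell}(b_1s_2^3/d)}\sum_{s_1\in\mathcal T}\nu(v,s_1)\,g_{b_1\ell}(-b_2s_1^3/d),
\]
where $\mathcal V$ is the set of $v$ with $\nu(v,s_1)\ne0$ for some $s_1$.

Let $v\in\mathcal V$, $p\mid d$ and $p\nmid2s_2$. Then $b_1$ is congruent modulo $p$ to $b_2$ times a square, so for given $b_2$ it lies in at most $(p+1)/2$ classes. By \eqref{eq:HR},
\begin{equation}\label{eq:support}
 |\mathcal V|\ll N^2\sum_{s_2\in\mathcal T}\ \sum_{1\le d\le R}\ \prod_{p\mid d,\ p\nmid2s_2}\frac{p+1}{2p}\ll_\delta\rho DT^2N^2\frac{\log\log T}{(\log T)^{1/2}}.
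\end{equation}
Cauchy's inequality gives
\[
 |\Sigma_1|^2\le4|\mathcal V|\sum_{s_1,s_1'\in\mathcal T}\sum_v\nu(v,s_1)\overline{\nu(v,s_1')}\,g_{b_1\ell}(-b_2s_1^3/d)\,\overline{g_{b_1\ell}(-b_2s_1'^3/d)}.
\]
The part of the double sum with $s_1=s_1'$ is bounded by \eqref{eq:terms}.

For $s_1\ne s_1'$, fix all the variables except $b_2$. The product $\nu(v,s_1)\overline{\nu(v,s_1')}$ is the indicator function of an interval times a function of period $|d|W$. Since $0<|s_1^3-s_1'^3|\le Y$, the two linear maps of $b_2$ are invertible and distinct modulo every prime $p>Y$. We apply \eqref{eq:uniform} to each class modulo $|d|W$, and find that the sum over $b_2$ is at most $4\xi(b_1)N+o(X)$. By \eqref{eq:xi}, the terms with $s_1\ne s_1'$ contribute $O_{T,\delta}(X^2Y^{-\eta})+o(X^2)$ to the double sum. With \eqref{eq:support} we obtain
\[
 \Sigma_1\ll_\delta\rho^2T^2N^2\frac{D^{1/2}\log\log T}{(\log T)^{1/4}}+O_{T,\delta}\big(X^2Y^{-\eta/2}\big)+o(X^2).
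\]
Insert this and \eqref{eq:Sigma0} into \eqref{eq:cauchy1}, and use $MTN=X^2/\ell$.
\end{proof}

\section{Divisors of a typical pair of moduli}

We say that a prime $p$ is \emph{simple} in $c$ if $p\mid c$ and $p^2\nmid c$. Let $\omega_Z(c)$ be the number of primes $p\le Z$ that are simple in $c$. Put
\[
 L=\log Z,\qquad D=L^{1/6},\qquad\kappa=10^{-5},
\]
\[
 H=\log2+\tfrac1{10}\log10+\tfrac9{10}\log\tfrac{10}9=1.018\ldots.
\]
Given $B>2$, a pair $(s,\ell)$ of squarefree integers is \emph{$Z$-admissible} for $(c_1,c_2)$ if
\begin{enumerate}
\item[(i)] the prime factors of $s$ are simple in $c_1$, and those of $\ell$ are simple in $c_2$;
\item[(ii)] $Z^2\le\ell\le Z^B$ and $\sqrt{D\ell}\le s\le3\sqrt{D\ell}$;
\item[(iii)] $\omega_Z(s),\ \omega_Z(c_1/s)\le(\frac12+\kappa)\log L$ and $\omega_Z(\ell)\le(\frac1{10}+\kappa)\log L$.
\end{enumerate}
Let $\mathcal E(Z)$ be the set of $(c_1,c_2)$ with at least $L^{H-1-5\kappa}$ such pairs. For large $Z$, admissibility depends only on the classes of $c_1,c_2$ modulo $p^2$ for $p\le Z^B$.

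\begin{proposition}\label{prop:divisors}
For every $\eps>0$ there are $B$ and $J$ such that, for all large $Z$, the union of the sets $\mathcal E(Z_j)$ with $Z_j=Z^{B^j}$ and $0\le j<J$ has density at least $1-\eps$.
\end{proposition}

Only finitely many primes are involved, so we may treat density as probability. The events that $p$ is simple in $c_i$ are then independent, with probabilities $\pi_p=1/p-1/p^2$.

Given $\vec c=(c_1,c_2)$, form a random \emph{marking} $(s_0,\ell_0)$ as follows. Each prime $p\le Z$ that is simple in $c_1$ is made a factor of $s_0$ with probability $\frac12$. Each prime $p\le Z$ that is simple in $c_2$ is made a factor of $\ell_0$ with probability $\frac1{10}$. All these choices are independent. Put $U=\log(s_0^2/\ell_0)$. Let $U'$ come from a second marking of the same $\vec c$, chosen independently, and put
\[
 Q=\P\big(|U'-U|\le1\ \big|\ \vec c,s_0,\ell_0\big).
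\]

\begin{lemma}\label{lem:fractional}
There is an absolute $\beta\in(0,1)$ such that $\E\,Q^\beta\ll L^{-\beta}$.
\end{lemma}

\begin{proof}
Let $y_j=\exp(2^j)$. Conditionally on $\vec c,s_0,\ell_0$, let $A_j$ be the probability that the two markings agree at all primes above $y_j$. For $j\ge1$ let $B_j$ be the conditional probability that they differ at some prime in $(y_{j-1},y_j]$ and that the primes $p\le y_j$ contribute at most $1$ in absolute value to $U-U'$. Put $B_0=1$. Sorting by the largest prime at which the markings differ, we get
\[
 Q\le\sum_{j\ge0,\ 2^j<2L}A_jB_j.
\]
The random variables $A_j$ and $B_j$ are independent, since they depend on disjoint sets of primes. By Mertens' theorem,
\begin{align*}
 \E A_j^\beta&=\prod_{y_j<p\le Z}\big(1-\pi_p(1-2^{-\beta})\big)\Big(1-\pi_p\big(1-(\tfrac1{10})^{1+\beta}-(\tfrac9{10})^{1+\beta}\big)\Big)\\
 &\ll(2^j/L)^{h(\beta)},
\end{align*}
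where $h(\beta)=2-2^{-\beta}-(\frac1{10})^{1+\beta}-(\frac9{10})^{1+\beta}$. As $h(0)=0$ and $h'(0)=H>1$, we can fix $\beta\in(0,1)$ with $h(\beta)>\beta$.

The contribution of the primes $p\le y_j$ to $U-U'$ is $\Delta=\sum e_p\log p$, with independent $e_p\in\{-3,\dots,3\}$. We have $e_p=0$ exactly when the markings agree at $p$, and $\P(e_p\ne0)\le2/p$. So for $p\ge3$ and $k\ne0$,
\[
 \P(e_p=k,\ |\Delta|\le1)=\frac{\P(e_p=k)}{\P(e_p=0)}\,\P\big(e_p=0,\ |\Delta+k\log p|\le1\big)\le\frac6p\,\P\big(|\Delta+k\log p|\le1\big).
\]
Summing over $p$ and $k$, and using Chebyshev's bound, we find for $j\ge1$ that
\[
 \E B_j\ll\sup_{x\in\mathbb R}\ \sum_{1\le|k|\le3}\ \sum_{\substack{p>y_{j-1}\\|x+k\log p|\le1}}\frac1p\ll2^{-j}.
\]
The function $x^\beta$ is subadditive and concave. Hence
\[
 \E\,Q^\beta\le\sum_{2^j<2L}\E A_j^\beta\,(\E B_j)^\beta\ll\sum_{2^j<2L}(2^j/L)^{h(\beta)}2^{-j\beta}\ll L^{-\beta}.\qedhere
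\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divisors}]
Let $K\ge2$. Call a marking \emph{good} if $Q\le K/L$, if $s_0,\ell_0\le Z^{K/2}$, and if
\[
 \omega_Z(s_0),\quad\omega_Z(c_1/s_0),\quad\omega_Z(\ell_0),\quad\omega_Z(c_2/\ell_0)
\]
are within $\kappa\log L$ of $\frac12,\frac12,\frac1{10},\frac9{10}$ times $\log L$, respectively. We have $\E\log(s_0\ell_0)\ll L$. The four counts have these means up to $O(1)$, and variance $O(\log L)$. By Lemma \ref{lem:fractional} and the inequalities of Markov and Chebyshev, we can fix $K=K(\eps)$ so that a marking is good with probability at least $1-\eps/4$ for all large $Z$.

Let $\mathcal G(Z)$ be the set of $\vec c$ with $\P(\text{good}\mid\vec c)\ge\frac12$. It has probability at least $1-\eps/2$, and it depends only on the primes $p\le Z$. Fix $\vec c\in\mathcal G(Z)$. For $u\in\Z$ put
\[
 a_u=\P(\text{good},\ u\le U<u+1\mid\vec c).
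\]
Then $\sum a_u\ge\frac12$. Also $a_u\le K/L$, and $a_u=0$ unless $|u|\le KL+1$. Call $u$ \emph{rich} if $a_u\ge1/(12KL)$. The other $u$ contribute at most $\frac14$ to the sum, so there are at least $L/(4K)$ rich integers. A single good marking has conditional probability
\[
 2^{-\omega_Z(c_1)}(\tfrac1{10})^{\omega_Z(\ell_0)}(\tfrac9{10})^{\omega_Z(c_2/\ell_0)}\le L^{-H+4\kappa}.
\]
So for large $Z$, each rich $u$ comes from at least $L^{H-1-5\kappa}$ good markings.

We now adjust the ratio $s_0^2/\ell_0$ with two larger primes. Put $B=11K$. With probability at least $\frac13$, some prime in $(Z^{2K},Z^{4K}]$ is simple in $c_1$. Let $p_1$ be the least one. Suppose that a prime $p_2$ is simple in $c_2$ and that
\begin{equation}\label{eq:p2}
 0\le u+2\log p_1-\log D-\log p_2<1
\end{equation}
for some rich $u$. Then $Z^2<p_2\le Z^{10K}$. For every good marking with $u\le U<u+1$, the pair $(s,\ell)=(s_0p_1,\ell_0p_2)$ satisfies $D\le s^2/\ell<e^2D$ and is $Z$-admissible. Thus $\vec c\in\mathcal E(Z)$.

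By the prime number theorem, the primes $p_2$ satisfying \eqref{eq:p2} for a given rich $u$ have $\sum1/p_2\gg1/(KL)$. These sets of primes are disjoint for different $u$, so the total is $\gg K^{-2}$. We conclude that there is $\sigma=\sigma(K)\in(0,1)$ with the following property. Conditionally on any behaviour at the primes $p\le Z$ that lies in $\mathcal G(Z)$, the set $\mathcal E(Z)$ has probability at least $\sigma$.

Let $q_j$ be the probability that $\vec c$ lies in none of $\mathcal E(Z_0),\dots,\mathcal E(Z_{j-1})$. This event depends only on the primes $p\le Z_j$. Therefore $q_{j+1}\le q_j-\sigma(q_j-\eps/2)$, and $q_J\le\eps/2+(1-\sigma)^J$. This is at most $\eps$ for a suitable $J$.
\end{proof}

\section{Independence of the two $\SL_3$ factors}

\begin{theorem}\label{thm:independence}
For every $\eps>0$ there is $Y_0$ with the following property. Let $Y\ge Y_0$, let $W$ be smooth, and let $X\ge X_0(\eps,Y,W)$. Then for every twisted family $f$, every uniform family $g$ and every weight $\lambda$ of period $W$,
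\[
 \Big|\sum_{c_1,c_2\le X}\lambda(c_1,c_2)f_{c_1}(c_2)g_{c_2}(c_1)\Big|\le\eps X^2.
\]
\end{theorem}

\begin{proof}
It is enough to prove the bound $O(\eps X^2)$ for $\eps<1$. Take $B$ and $J$ from Proposition \ref{prop:divisors}. We shall then choose $Z$, $Y$ and $X$ large, in this order. The pairs with $c_1\le\eps X$, and those lying in no $\mathcal E(Z_j)$, contribute $O(\eps X^2)$.

Fix $j<J$, and write $L=\log Z_j$ and $D=L^{1/6}$. Let $\mathcal E_j$ be the set of pairs that lie in $\mathcal E(Z_j)$ but in no earlier set, and let $n(\vec c)$ be the number of $Z_j$-admissible pairs for $\vec c$. We count each $\vec c\in\mathcal E_j$ once for each admissible pair $(s,\ell)$, with the factor $1/n(\vec c)$. For fixed $\ell$ and $\vec c=(as,b\ell)$, put
\[
 \lambda_s(a,b)=\lambda(\vec c)\,L^{H-1-5\kappa}/n(\vec c)
\]
if $\vec c\in\mathcal E_j$ and $(s,\ell)$ is admissible for $\vec c$, and put $\lambda_s(a,b)=0$ otherwise. For $Y\ge Z_J$ this is a weight of period $W\prod_{p\le Z_J}p^2$. The contribution of the pairs in $\mathcal E_j$ with $c_1>\eps X$ is $L^{1-H+5\kappa}\sum_\ell\Sigma_\ell$. Here $\Sigma_\ell$ is the sum in Proposition \ref{prop:trilinear}, with
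\[
 \delta=\eps,\quad T=\sqrt{D\ell},\quad\mathcal M=\{a:\omega_{Z_j}(a)\le(\tfrac12+\kappa)\log L\},\quad\mathcal T=\mathcal M\cap[T,3T].
\]
Note that $Z_j\le T\le Z_j^B$.

The indicator function of $\mathcal M$ is at most $2^{(1/2+\kappa)\log L-\omega_{Z_j}(a)}$. By \eqref{eq:HR} we may therefore take
\[
 \rho\ll L^{-(1-\log2)/2+\kappa}.
\]
In the same way, the $\ell$ that occur satisfy
\[
 \sum_\ell\frac1\ell\le10^{(1/10+\kappa)\log L}\prod_{p\le Z_j}\Big(1+\frac1{10p}\Big)\prod_{Z_j<p\le Z_j^B}\Big(1+\frac1p\Big)\ll_\eps L^{(1+\log10)/10+3\kappa}.
\]
Finally $D^{-1/2}+D^{1/4}(\log T)^{-1/8}\le2L^{-1/12}$. The resulting exponent of $L$ is at most
\[
 (1-H)+\frac{1+\log10}{10}-\frac34(1-\log2)-\frac1{12}+10\kappa=\frac4{15}-\frac{\log2}4-\frac9{10}\log\frac{10}9+10\kappa.
\]
Since $\frac4{15}<0.26667$, $\frac14\log2>0.17328$ and $\frac9{10}\log\frac{10}9>0.09482$, this is less than $-0.0013$. The factor $\log\log T\ll_\eps\log L$ is harmless, and the contribution of $\mathcal E_j$ is
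\[
 O_\eps\big(X^2(\log Z)^{-1/1000}\big)+O_{\eps,Z}\big(X^2Y^{-\eta/4}\big)+o(X^2).
\]
We sum over $j<J$ and choose $Z$, $Y$ and $X$.
\end{proof}

\section{Long word sums in every rank}

The next theorem says that the factors at all large primes may be replaced by their Sato--Tate means simultaneously.

\begin{theorem}\label{thm:transfer}
Let $r\ge3$, $\Lambda\ge1$ and $\eps>0$. Let $Y$ be large in terms of $r,\Lambda,\eps,\vec m,\vec n$, let $W$ be smooth, and let $X$ be large in terms of all these. Then for every choice of the functions $\phi_{i,q,p}\in\Phi_\Lambda$ in \eqref{eq:F} and every weight $\lambda$ of period $W$,
\[
 \Big|\sum_{\vec c\in[1,X]^{r-1}}\lambda(\vec c)\Big(\prod_{i=1}^{r-1}F_{i,c_i}(c_{i-1}c_{i+1})-\prod_{i=1}^{r-1}\mu_{i,c_i}\Big)\Big|\le\eps X^{r-1}.
\]
\end{theorem}

\begin{proof}
For $r=3$ the bracket is $F_{1,c_1}(c_2)G_{2,c_2}(c_1)+\mu_{2,c_2}G_{1,c_1}(c_2)$. By Lemma \ref{lem:uniform}, Theorem \ref{thm:independence} applies to both terms.

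Let $r\ge4$. We replace $F_i$ by $\mu_i$ one index at a time, first for $2\le i\le r-2$ and then for $i=1$ and $i=r-1$. Each difference contains one factor $G_i$. We show that it is at most $X^{r-1}$ times a quantity tending to $0$ as $Y\to\infty$, up to $o(X^{r-1})$.

\emph{The interior indices.} Fix all the moduli except $x=c_{i-1}$ and $y=c_{i+1}$, and write $G=G_{i,c_i}$. Apart from $\lambda$ and $G(xy)$, no factor depends on both $x$ and $y$. By Cauchy's inequality, the square of the absolute value of the sum over $x$ and $y$ is at most
\[
 X\sum_{y,y'\le X}\Big|\sum_{x\le X}\lambda(x,y)\overline{\lambda(x,y')}\,G(xy)\overline{G(xy')}\Big|.
\]
There are $O(\xi(c_i)X^2)$ pairs for which $yy'(y-y')$ is not coprime to $c_i^\sharp$. To the other pairs we apply \eqref{eq:uniform} in each class modulo $W$. The sum over $x$ and $y$ is thus $O(\xi(c_i)^{1/2}X^2)+o(X^2)$. By \eqref{eq:xi} the difference is $O(Y^{-\eta/2}X^{r-1})+o(X^{r-1})$.

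\emph{The two ends.} These are treated alike, so let $i=1$. Since $F_2$ has been replaced, $c_1$ occurs only in $\lambda$ and in $G_{1,c_1}(c_2)$. We fix $c_3,\dots,c_{r-1}$ and apply Cauchy's inequality in $x=c_2$. It remains to show that
\[
 C(c,c')=\sum_{x\le X}\lambda'(x)G_{1,c}(x)\overline{G_{1,c'}(x)}
\]
is small compared with $X$ on average over $c,c'\le X$. Here $\lambda'$ is a weight of period $W$ depending on $c$ and $c'$.

Let $P=\lfloor\log Y\rfloor$ and $q=c'^\sharp$. The pairs with $(c^\sharp,q)>1$ or $c'^\flat<P^2$ have upper density $O(\log P/\log Y)$, and we discard them. For the others $q\le X/P^2$. As $G_{1,c'}$ has period $q$,
\[
 C(c,c')=\sum_{x\le X}\overline{G_{1,c'}(x)}\,\frac1P\sum_{j=1}^P\lambda'(x+jq)G_{1,c}(x+jq)+O(X/P).
\]
The maps $x\mapsto x+jq$ are distinct modulo every prime $p\mid c^\sharp$. Cauchy's inequality and \eqref{eq:uniform} give $C(c,c')\ll X(P^{-1/2}+\xi(c)^{1/2})+o(X)$, and \eqref{eq:xi} completes the proof.
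\end{proof}

\section{The limit law}

We first separate the small primes. Put
\[
 R_Y(\vec c)=(c_1^\flat\cdots c_{r-1}^\flat)^{-1/2}\prod_{p\le Y}S_p(\vec c).
\]
Let $\mathcal R$ be the set of $\vec c$ with $p^K\nmid c_i$ for all $i$ and all $p\le Y$. We choose $K=K(Y)$ so that $\mathcal R$ has density $1-O(1/Y)$. By Lemma \ref{lem:factor} and compactness, each $c_i^\flat$ and each $S_p$ with $p\le Y$ is periodic on $\mathcal R$, with a smooth period. In particular $R_Y$ takes finitely many values there.

The set where $c_1^\sharp\cdots c_{r-1}^\sharp$ is not squarefree has upper density $O(1/Y)$. Outside this set,
\begin{equation}\label{eq:split}
 \frac{S(\vec c)}{\sqrt{c_1\cdots c_{r-1}}}=R_Y(\vec c)\prod_{i=1}^{r-1}\prod_{p\mid c_i^\sharp}2\cos\theta_p(\vec c),
\end{equation}
and none of the cosines vanishes.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a set \emph{almost periodic} if it differs from periodic sets by sets of arbitrarily small upper density. Such a set has a density. By \eqref{eq:split}, $\mathcal N$ is almost periodic. By Lemma \ref{lem:factor} it contains the set where $c_1\cdots c_{r-1}$ is squarefree, which is almost periodic of positive density. We prove the limit law for every almost periodic $\mathcal A\subseteq\mathcal N$ of density $d(\mathcal A)>0$.

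Fix $\sigma\in\{0,1\}$, a real number $t$, and smooth functions $h_{i,j}$ on $[0,\pi]$ bounded by $1$. Write $\mathrm i=\sqrt{-1}$ and $\tau=t/\sqrt{V\mathcal L}$. By L\'evy's continuity theorem, it is enough to show that
\begin{equation}\label{eq:charfun}
 \frac{e^{\mathrm i\tau\mathcal L/2}}{X^{r-1}}\sum_{\vec c\in\mathcal A\cap[1,X]^{r-1}}(\sgn S(\vec c))^\sigma\Big(\frac{|S(\vec c)|}{\sqrt{c_1\cdots c_{r-1}}}\Big)^{\mathrm i\tau}\prod_{i,j}h_{i,j}(\theta_{i,j}(\vec c))
\end{equation}
tends to $0$ if $\sigma=1$, and to $d(\mathcal A)e^{-t^2/2}\prod\mu(h_{i,j})$ if $\sigma=0$.

Let $\phi(\theta)=(\sgn\cos\theta)^\sigma|2\cos\theta|^{\mathrm i\tau}$, with $\phi(\pi/2)=0$. In \eqref{eq:F} take $\phi_{i,q,p}=\phi h_{i,j}$ if $p$ is the $j$th largest prime factor of $q$ and $j\le k$. Take $\phi_{i,q,p}=\phi$ otherwise. These functions lie in $\Phi_\Lambda$ for some $\Lambda$ independent of $X$.

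Given $\eps>0$, choose a periodic set $\mathcal A'$ that differs from $\mathcal A$ by a set of upper density less than $\eps$. Then take $Y$ large, so that in particular the period of $\mathcal A'$ is smooth. Let $\lambda$ equal $(\sgn R_Y)^\sigma$ on $\mathcal A'\cap\mathcal R\cap\{R_Y\ne0\}$, and zero elsewhere. This is a weight, and $|R_Y|^{\mathrm i\tau}=1+o(1)$ on its support. For almost all $\vec c$, each $c_i^\sharp$ has more than $k$ distinct prime factors. By \eqref{eq:split} and Theorem \ref{thm:transfer}, the expression \eqref{eq:charfun} equals
\begin{equation}\label{eq:model}
 \frac{e^{\mathrm i\tau\mathcal L/2}}{X^{r-1}}\sum_{\vec c\in[1,X]^{r-1}}\lambda(\vec c)\prod_i\mu_{i,c_i}+O(\eps)
\end{equation}
for large $X$. If $\sigma=1$, then $\mu(\phi)=0$ by the symmetry $\theta\mapsto\pi-\theta$, so \eqref{eq:model} is $O(\eps)$.

Let $\sigma=0$. We have $\log|2\cos\theta|=\sum_{n\ge1}(-1)^{n-1}\cos(2n\theta)/n$ and $d\mu=(1-\cos2\theta)\,d\theta/\pi$. Hence
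\[
 \int\log|2\cos\theta|\,d\mu=-\frac12,\qquad
 \int\log^2|2\cos\theta|\,d\mu=\frac12\sum_{n\ge1}\Big(\frac1{n^2}+\frac1{n(n+1)}\Big)=V,
\]
and so $\log\mu(\phi)=-\frac12\mathrm i\tau-\frac12(V-\frac14)\tau^2+O(|\tau|^3)$. Also $\mu(\phi h_{i,j})\to\mu(h_{i,j})$. Let $\Omega=\sum_i\omega(c_i^\sharp)$, where $\omega$ counts distinct prime factors. Then $\Omega=(1+o(1))\mathcal L$ for almost all $\vec c$. For those with every $c_i^\sharp$ squarefree,
\[
 e^{\mathrm i\tau\mathcal L/2}\prod_i\mu_{i,c_i}=\exp\Big(-\frac{\mathrm it}{2\sqrt V}\cdot\frac{\Omega-\mathcal L}{\sqrt{\mathcal L}}-\frac{t^2}2+\frac{t^2}{8V}\Big)\prod_{i,j}\mu(h_{i,j})+o(1).
\]
By the Erd\H os--Kac theorem, $(\Omega-\mathcal L)/\sqrt{\mathcal L}$ tends in law to a standard Gaussian on each fixed residue class. The mean of $\lambda$ is $d(\mathcal A)+O(\eps)$. So \eqref{eq:model} equals $d(\mathcal A)e^{-t^2/2}\prod\mu(h_{i,j})+O(\eps)$ for large $X$, and we let $\eps\to0$.
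\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:signs}]
For squarefree $c_1c_2$, the $i$th factor of \eqref{eq:product} is $\prod_{p\mid c_i}S_p(\vec c)$. Apply Theorem \ref{thm:transfer} with $\phi_{i,q,p}=(\sgn\cos)^{\sigma_i}$, where $(\sigma_1,\sigma_2)\in\{0,1\}^2$ is nonzero. On $\mathcal R$, the signs at the primes $p\le Y$ and the condition that $c_1^\flat c_2^\flat$ be squarefree form a weight. The main term vanishes for almost all $\vec c$. So the two signs and their product all have mean zero, which proves (1).

For (2), take $\phi_{1,q,p}=\alpha(p)\sgn\cos$ and $\phi_{2,q,p}=\sgn\cos$, and let $\lambda=1_{\mathcal R}\,\alpha(c_1^\flat)\sgn R_Y$. Then $F_{2,c}=G_{2,c}$ unless $c$ is smooth. Remove the absolute values by coefficients $b(c_2)$ with $|b(c_2)|\le1$. The family $b(c)G_{2,c}$ is again uniform. By \eqref{eq:split} and Theorem \ref{thm:independence}, the sum in (2) is $O((\eps+1/Y)X^2)$ for large $X$. As $\eps$ is arbitrary and $Y$ may be taken arbitrarily large, this proves (2).
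\end{proof}

\end{document}
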